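\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Dynamical mean-field theory with unbounded curvature]{Dynamical mean-field theory for phase retrieval and other gradient flows with unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical mean-field theory predicts the trajectory of gradient flow on an empirical risk when the sample size is proportional to the dimension. Existing proofs need a globally Lipschitz loss gradient. This excludes the standard nonconvex example, phase retrieval with the quartic loss. We prove the prediction for this model, with a ridge penalty or on the sphere, for every sampling ratio and every time horizon: the mean-field equations have a unique solution, and this solution is the limit of the flow. The limit exists for a general class of losses whose negative curvature has a single exponential moment. We also apply the results to neural networks with unbounded labels or polynomial activations and to Poisson regression.
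\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study gradient flow on an empirical risk with Gaussian data, in the limit where sample size and dimension grow proportionally. The following setting is in force throughout. Fix $k,k_*\in\mathbb N$ and $\delta,T\in(0,\infty)$, and let $d\to\infty$ with $n/d\to\delta$. The signal $\theta_*\in\R^{d\times k_*}$ and the initial value $\theta_0\in\R^{d\times k}$ are deterministic and satisfy
\[
\theta_*^\top\theta_*=dI,\qquad \theta_0^\top\theta_*/d\to m_0,\qquad \theta_0^\top\theta_0/d\to m_0m_0^\top+Q .
\]
Random choices independent of the data are covered by conditioning. Let $X\in\R^{n\times d}$ have independent rows $x_i\sim N(0,I/d)$, and put $z_i=\theta_*^\top x_i$. The label $y_i$ is a fixed Borel function of $z_i$ and of an independent i.i.d.\ noise variable. It takes values in a closed subset $\mathcal Y$ of a Euclidean space and has finite moments of all orders. We write $(z,y)$ for a copy of $(z_1,y_1)$. Given a loss $\ell\colon\R^k\times\mathcal Y\to[0,\infty)$ and $\lambda\in L^\infty(0,T)$, consider
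\begin{equation}\label{flow}
\dot\theta_t=-\lambda_t\theta_t-\sum_{i=1}^n x_i\,\nabla\ell(r_i(t),y_i)^\top,\qquad r_i(t)=\theta_t^\top x_i .
\end{equation}
We want the limit of $\cO_d=(m_d,G_d,\mu_d)$, where
\[
m_d(t)=\frac{\theta_t^\top\theta_*}{d},\qquad G_d(t,s)=\frac{\theta_t^\top\theta_s}{d},\qquad \mu_d=\frac1n\sum_{i=1}^n\delta_{(r_i(\cdot),z_i,y_i)} .
\]
We assume that $\ell$ and its first three derivatives in $r$ are jointly continuous. We also assume that there are $c\ge1$ and a Borel function $\kappa$ with $1\le\kappa(y)\le a(y):=c(1+|y|)^c$ such that
\begin{gather}
|\nabla^j\ell(r,y)|\le a(y)e^{c|r|}\quad(0\le j\le3),\tag{A1}\\
\ip{r-r'}{\nabla\ell(r,y)-\nabla\ell(r',y)}\ge-\min\big\{\kappa(y)|r-r'|^2,\ c|r-r'|^2+a(y)\big\},\tag{A2}\\
\E\, e^{\kappa(y)/c}<\infty.\tag{A3}
\end{gather}
The main example is
\begin{equation}\label{quartic}
\ell(r,y)=\tfrac14(|r|^2-y)^2,\qquad \kappa(y)=1+|y| .
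\end{equation}
For $k=k_*=1$ and $y=z^2$ this is phase retrieval.

Dynamical mean-field theory (DMFT) replaces \eqref{flow} by a $k$-dimensional process with memory. A \emph{kernel system} $(m,\Gamma,M,K)$ consists of a Lipschitz path $m_t\in\R^{k\times k_*}$ starting at $m_0$, continuous $k\times k$ matrices $\Gamma_t$ and $M(t,s)$ for $0\le s\le t\le T$, and a continuous covariance kernel $K$ on $[0,T]^2$. Put
\[
(\cA w)_t=(\lambda_t+\delta\Gamma_t)w_t-\delta\int_0^tM(t,s)w_s\,ds .
\]
Let $(z,y)$, $\xi\sim N(0,Q)$ and a centered Gaussian process $u$ with covariance $K$ be independent. The \emph{effective process} $r$ and its response $\Psi$ are defined by
\begin{gather}
r_t=m_tz+h_t,\qquad \dot h_t=-(\cA h)_t-f_t+\sqrt\delta\,u_t,\qquad h_0=\xi,\label{eff}\\
\partial_t\Psi(t,s)=-(\cA\Psi(\cdot,s))_t-H_t\Psi(t,s),\qquad \Psi(s,s)=I,\label{resp}
\end{gather}
where $f_t=\nabla\ell(r_t,y)$, $H_t=\nabla^2\ell(r_t,y)$, and $\Psi(t,s)=0$ for $t<s$. The \emph{mean-field equations} are
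\begin{equation}\label{dmft}
\begin{aligned}
\dot m_t&=-\lambda_tm_t-\delta\,\E[f_tz^\top], &\qquad \Gamma_t&=\E H_t,\\
M(t,s)&=\E[H_t\Psi(t,s)H_s], & K(t,s)&=\E[f_tf_s^\top].
\end{aligned}
\end{equation}
The predicted limit of $\cO_d$ is $\cO=(m,G,\operatorname{Law}(r,z,y))$. Here $R$ solves \eqref{resp} with $H=0$, and
\begin{equation}\label{gram}
G(t,s)=m_tm_s^\top+R(t,0)QR(s,0)^\top+\delta\int_0^t\!\!\int_0^sR(t,v)K(v,v')R(s,v')^\top dv'dv .
\end{equation}

Equations of this form were derived heuristically for the perceptron by Agoritsas, Biroli, Urbani \& Zamponi \cite{ABUZ}. Mignacco, Urbani \& Zdeborov\'a derive them for the quartic phase retrieval loss in Section~4 of \cite{MUZ}, and note there that a proof is missing. See also Sarao Mannelli et al.\ \cite{SM} on the same flow.

The basic rigorous results are Theorems~1 and~2 in Celentano, Cheng \& Montanari \cite{CCM}. They give well-posedness and convergence when $\nabla\ell$ is globally Lipschitz, uniformly in the label. Nishiyama \& Imaizumi \cite{NI} extend this Lipschitz theory to stochastic gradient flow. Gerbelot et al.\ \cite{Ger} and Dandi et al.\ \cite{DGPZ} treat finitely many steps of discrete algorithms. Chen \& Shen treat spectral initialization, and in Example~2.6 of \cite{CS} they reach phase retrieval by cutting off the loss in both $r$ and $y$. The analyses of the untruncated loss by Chen, Chi, Fan \& Ma \cite{CCFM} and by Han \cite{Han} concern $n/d\to\infty$. We know of no earlier proof that the flow with loss \eqref{quartic} has a limit at fixed $\delta$, or that its mean-field equations have a solution.

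There are two obstacles. First, the proof in \cite{CCM} passes through the explicit Euler scheme, whose moments typically diverge for superlinear drifts with Gaussian input \cite{HJK}. Second, a sample with label $y$ has curvature $-y$ at $r=0$. The direct bound on the memory kernel therefore involves $\E e^{(t-s)y}$, which is infinite for $y=z^2$ as soon as $t-s\ge1/2$.

Theorem~\ref{thm:limit} below shows that (A1)--(A3) suffice for $\cO_d$ to converge in probability to a deterministic limit. To identify the limit we use two more assumptions.
\begin{itemize}
\item[(B1)] We have $|\nabla^j\ell(r,y)|\le a(y)(1+|r|)^c$ for $0\le j\le3$, and $|\nabla^2\ell|\le a(y)(1+\ell+|\nabla\ell|^2)^\beta$ for some $\beta\in(0,1/2)$.
\item[(B2)] Either (a) $\E e^{b\kappa(y)}<\infty$ for all $b>0$, or (b) $\ell$ and $\kappa$ are given by \eqref{quartic} and $Q\ne0$.
\end{itemize}
Our main result, Theorem~\ref{thm:main}, states that \emph{under these assumptions the mean-field equations have exactly one solution on $[0,T]$, and}
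\[
\cO_d\longrightarrow\cO\quad\text{\emph{in probability}.}
\]
There is no restriction on $\delta$ or $T$. Corollary~\ref{cor:sphere} gives the same conclusion for the quartic loss on the sphere, which is the gradient flow prediction of \cite{MUZ}. We do not treat the Langevin and mini-batch dynamics of \cite{MUZ}, or the non-Gaussian designs allowed in \cite{CCM}.

In Section~\ref{sec:flows} we approximate \eqref{flow}, uniformly in $d$, by flows with tamed losses. This combines the Yosida approximation \cite{Bre}, Kashin's inequality \cite{Kas}, and a log-Lipschitz estimate of Yudovich type \cite{Yud}; see \cite{BCC} for such estimates in mean-field limits. Section~\ref{sec:effective} concerns the effective process. Its central estimate, Lemma~\ref{lem:saddle}, shows that the response of the quartic model has a moment of order greater than one at every time. In Section~\ref{sec:conv} we use this to bound the memory kernel independently of the taming. The point is that once $M$ is known in the past and near the diagonal, its next block satisfies a \emph{linear} inequality. Section~\ref{sec:examples} contains the examples.

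\subsection{Notation}
The symbol $|\cdot|$ is the Euclidean norm on $\R^k$, $\R^{d\times k}$ and $\R^{n\times k}$, and the operator norm on matrices and tensors of fixed size. We write $\|X\|$ for the operator norm of $X$ and $\|\cdot\|_p$ for the norm of $L^p(\P)$. Triples $(m,G,\mu)$ are compared in the complete metric given by the uniform norms on $m$ and $G$ and the bounded Lipschitz distance between measures on $C([0,T];\R^k)\times\R^{k_*}\times\mathcal Y$. Constants $C$ may depend on the setting, on $T$ and on $\|\lambda\|_\infty$. They never depend on $d$, and they do not depend on the taming level $N$ unless we say so.

\section{Integrability and stability of gradient flows}\label{sec:flows}

This section introduces losses $\ell_N$ with globally Lipschitz gradients. Its main result, Proposition~\ref{prop:approx}, is that their flows approximate \eqref{flow} uniformly in the dimension.

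\subsection{Tamed losses}
From now on $N$ is either $\infty$ or a number in $[2,\infty)$ with $\P[a(y)=N]=0$. Put $\eta=N^{-2}$, and call a label $y$ \emph{kept} if $a(y)\le N$. For $N<\infty$ define
\[
\ell_N(r,y)=\min_{p\in\R^k}\Big\{\ell(p,y)+\frac{|r-p|^2}{2\eta}\Big\}\ \text{ if $y$ is kept},\qquad \ell_N(r,y)=0\ \text{ otherwise},
\]
and let $p=p(r,y)$ be the minimizer. For $N=\infty$ put $\ell_N=\ell$, $\eta=0$ and $p=r$.

\begin{lemma}[Properties of the tamed losses]\label{lem:tame}
If $y$ is kept, then $B=(I+\eta\nabla^2\ell(p))^{-1}$ has norm at most $2$, and
\begin{gather*}
r=p+\eta\nabla\ell(p),\qquad |p|\le2|r|+1,\qquad \ell(p)\le\ell_N(r)\le\ell(r),\qquad |\nabla\ell_N(0)|\le2a(y),\\
\nabla\ell_N(r)=\nabla\ell(p),\qquad \nabla^2\ell_N(r)=\nabla^2\ell(p)B,\qquad \nabla^3\ell_N(r)=\nabla^3\ell(p)[B\cdot,B\cdot,B\cdot].
\end{gather*}
In particular, the eigenvalues of $\nabla^2\ell_N$ lie between $-2\kappa(y)$ and $N^2$.
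\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
By (A2) we have $\nabla^2\ell\succeq-\kappa I$, and $\eta\kappa\le\eta a\le1/2$. So the minimization is strongly convex, and $p\mapsto p+\eta\nabla\ell(p)$ is a $C^2$ diffeomorphism with $2$-Lipschitz inverse. It maps $0$ to a point of norm at most $\eta a$, which gives the bounds on $p$ and $\nabla\ell_N(0)$. The formulas follow by differentiation.
\end{proof}

\subsection{A priori bounds}
The energy identity controls $X^\top f$, where $f\in\R^{n\times k}$ has rows $f_i=\nabla\ell_N(r_i,y_i)$. Since $X^\top$ has a kernel when $n>d$, we recover $f$ from a classical inequality \cite{Kas}. We recall its proof.

\begin{lemma}[Kashin's inequality]\label{lem:kashin}
With probability tending to one, $\|X\|\le C$ and
\[
|b|\le C\Big(|X^\top b|+n^{-1/2}\sum_i|b_i|\Big)\qquad\text{for all }b\in\R^{n\times k}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kashin}]
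We may take $k=1$. The singular values of any $j$ given rows of $X$ are within $\sqrt{j/d}+1/4$ of $1$ with probability at least $1-2e^{-d/32}$ \cite[Theorem~II.13]{DS}. This bounds $\|X\|$. For $j=\lceil\varepsilon n\rceil$ with $\varepsilon$ small, a union bound also gives $|X^\top b'|\ge|b'|/2$ for all $b'$ with at most $j$ nonzero entries. Write $b=b'+b''$, where $b'$ retains the $j$ entries of largest modulus. Then $|b''|\le j^{-1/2}\sum_i|b_i|$ and $|b'|\le2|X^\top b|+2\|X\||b''|$.
\end{proof}

Let $\Omega_d$ be the event that the conclusions of Lemma~\ref{lem:kashin} hold and that
\[
\sum_i\big(a(y_i)^2+e^{\kappa(y_i)/c}+\ell(\theta_0^\top x_i,y_i)\big)\le Cd .
\]
By (A1), (A3) and the weak law of large numbers, $\P[\Omega_d]\to1$ if $C$ is large.

\begin{lemma}[A priori bounds]\label{lem:apriori}
For every $N\le\infty$, the flow \eqref{flow} with loss $\ell_N$ exists on $[0,T]$. On $\Omega_d$ it satisfies
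\[
\sup_{t\le T}\Big(|\theta_t|^2+\sum_i\ell_N(r_i(t),y_i)\Big)+\int_0^T\big(|\dot\theta_t|^2+|f(t)|^2\big)\,dt\le Cd .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
We have
\[
\frac{d}{dt}\Big(|\theta|^2+\sum_i\ell_N(r_i,y_i)\Big)=-|\dot\theta|^2+(2-\lambda)\ip{\theta}{\dot\theta}\le-\tfrac12|\dot\theta|^2+C|\theta|^2 .
\]
This proves everything except the bound on $f$. If $f_i\ne0$, apply (A2) to $p_i$ and the unit vector $f_i/|f_i|$. Since $\ip{p_i}{f_i}\le\ip{r_i}{f_i}$, we obtain
\[
|f_i|\le\ip{r_i}{f_i}+C\big(a(y_i)^2+|r_i|^2\big).
\]
Summing gives $\sum_i|f_i|\le\ip{\theta}{X^\top f}+Cd$. Lemma~\ref{lem:kashin} then yields $|f|\le C(|X^\top f|+\sqrt d)$, and $X^\top f=-\dot\theta-\lambda\theta$.
\end{proof}

\subsection{Approximation by tamed flows}
For $b\ge0$ let $\omega(b)=\inf_{L\ge1}(Lb+e^{-L/(2c)})$. This function is concave and nondecreasing, with $\omega(0)=0$, $\omega(b)\ge b$, and $\omega(b)\le Cb\log(1/b)$ for small $b$. Thus $\int_{0+}db/\omega(b)=\infty$. By Osgood's lemma, a continuous function $D\ge0$ with
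\begin{equation}\label{osgood}
D_t\le\varepsilon+C\int_0^t\omega(D_s)\,ds\qquad(t\le T)
\end{equation}
is bounded by a quantity that depends only on $\varepsilon,C,c,T$ and tends to $0$ with $\varepsilon$.

On $\Omega_d$, the Cauchy--Schwarz inequality gives $\sum_ia(y_i)\one_{\{\kappa(y_i)>L\}}\le Cde^{-L/(2c)}$. Use the first bound in (A2) when $\kappa(y_i)\le L$ and the second otherwise. For all $p,p'\in\R^{n\times k}$ this gives
\begin{equation}\label{loglip}
-\frac1d\sum_i\ip{p_i-p_i'}{\nabla\ell(p_i,y_i)-\nabla\ell(p_i',y_i)}\le C\,\omega\big(|p-p'|^2/d\big),
\end{equation}
and likewise for any subset of the indices.

Finally, let $\theta,\tilde\theta$ be two flows as in Lemma~\ref{lem:apriori}, and put $D_t=|\theta_t-\tilde\theta_t|^2/d$. Then on $\Omega_d$
\begin{equation}\label{obs}
\operatorname{dist}(\cO_d,\tilde\cO_d)\le C\sup_tD_t^{1/4}.
\end{equation}
This is immediate for $m_d$ and $G_d$. For $\mu_d$ it follows from $\sum_i\sup_t|r_i-\tilde r_i|^2\le2\|X\|^2\int_0^T|\theta-\tilde\theta||\dot\theta-\dot{\tilde\theta}|\,dt$.

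\begin{prop}[Uniform approximation]\label{prop:approx}
Let $\cO_d^N$ be the observables of the flow $\theta^N$ with loss $\ell_N$. For every $\varepsilon>0$,
\[
\lim_{N\to\infty}\limsup_{d\to\infty}\P\big[\operatorname{dist}(\cO_d,\cO_d^N)>\varepsilon\big]=0 .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
We work on $\Omega_d$. The function $D=|\theta-\theta^N|^2/d$ satisfies
\[
\tfrac12\dot D=-\lambda D-\frac1d\sum_i\ip{r_i-r_i^N}{f_i-f_i^N}.
\]
For kept labels write $r_i^N=p_i+\eta f_i^N$, where $f_i^N=\nabla\ell(p_i,y_i)$. By \eqref{loglip} and the subadditivity of $\omega$, these indices contribute at most
\[
C\omega(D)+C\omega\big(\eta^2|f^N|^2/d\big)+\eta|f|^2/d .
\]
The time integral of the last two terms tends to $0$ as $N\to\infty$, uniformly in $d$, by Lemma~\ref{lem:apriori} and Jensen's inequality.

For the other indices $f_i^N=0$, and (A2) with $r'=0$ gives $-\ip{r_i}{f_i}\le C(|r_i|^2+a(y_i)^2)$. They therefore contribute at most
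\[
CD+Cb_t+\big(b_t|f|^2/d\big)^{1/2},\qquad b_t=\frac1d\sum_{i:\,a(y_i)>N}\big(|r_i^N(t)|^2+a(y_i)^2\big).
\]
If $a(y_i)>N$, then $\theta^N$ coincides with the tamed flow built without sample $i$. That flow is independent of $(x_i,y_i)$, and on $\Omega_d\cap\{a(y_i)>N\}$ its norm is at most $C\sqrt d$. Moreover $x_i-\theta_*z_i/d$ is a centered Gaussian vector with covariance at most $I/d$, independent of $(z_i,y_i)$. Hence
\[
\E[\one_{\Omega_d}b_t]\le C\,\E\big[(|z|^2+a(y)^2)\one_{\{a(y)>N\}}\big],
\]
which tends to $0$ as $N\to\infty$. So \eqref{osgood} holds with a random $\varepsilon$ that tends to $0$ in probability, uniformly in $d$. Now apply \eqref{obs}.
\end{proof}

\section{Integrability properties of the effective process}\label{sec:effective}

We now fix a kernel system and consider \eqref{eff}--\eqref{resp} with the loss $\ell_N$, where $N\le\infty$. We prove moment bounds for $r$ and $\Psi$ and deduce uniqueness for the mean-field equations. Let $\underline H_t$ be the least eigenvalue of $H_t$. Its negative part $\gamma_t$ is at most $2\kappa(y)$. Define
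\begin{gather*}
\fm(s,t)=\int_s^t\!\!\int_s^v|M(v,v')|\,dv'dv,\qquad \Lambda_t=\exp\int_0^t\gamma_s\,ds,\qquad \rho_t=\sup_{s\le t}|r_s|,\\
P_t=1+|z|+\rho_t+\max_{j\le3}\sup_{|r|\le\rho_t}|\nabla^j\ell_N(r,y)| .
\end{gather*}
We will use that a centered Gaussian vector $V$ in a Hilbert space with $\E|V|^2\le b$ satisfies $\E e^{|V|^2/(4b)}\le\sqrt2$.

\subsection{Moment bounds}

\begin{lemma}[A Gronwall inequality with memory]\label{lem:gronwall}
Let $w$ vanish on $[0,s)$ and be absolutely continuous on $[s,t]$. Suppose that $\ip{w}{\dot w+\cA w}\le\alpha|w|^2+g|w|$ on $[s,t]$, with integrable $\alpha,g\ge0$. Then
\[
\sup_{[s,t]}|w|\le\exp\Big(\int_s^t(\alpha+|\lambda|+\delta|\Gamma|)+\delta\,\fm(s,t)\Big)\Big(|w_s|+\int_s^tg\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gronwall}]
Let $W_v=\sup_{[s,v]}|w|$. Almost everywhere,
\[
\frac{d}{dv}|w_v|\le g_v+\Big(\alpha_v+|\lambda_v|+\delta|\Gamma_v|+\delta\int_s^v|M(v,v')|\,dv'\Big)W_v .
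\]
Integrate and apply Gronwall's inequality to $W$.
\end{proof}

Equation \eqref{eff} is equivalent to
\begin{equation}\label{effr}
\dot r+\cA r=-f+g,\qquad g=\sqrt\delta\,u+(\dot m+\cA m)z .
\end{equation}
Since $-\ip rf\le2\kappa|r|^2+2a|r|$, Lemma~\ref{lem:gronwall} shows that its unique local solution exists on $[0,T]$. The lemma also gives
\begin{equation}\label{psibound}
|\Psi(t,s)|\le C\exp\Big(\delta\int_s^t|\Gamma|+\delta\,\fm(s,t)\Big)\frac{\Lambda_t}{\Lambda_s}.
\end{equation}

\begin{lemma}[Moments of the effective process]\label{lem:moments}
If $N<\infty$, then $\Lambda_T$ is bounded and $P_T$ has all moments. If (B1) and (B2) hold, $N\le\infty$, and
\[
\sup_{s\le t}|m_s|+\int_0^t\big(|\dot m_s|+|\Gamma_s|+|K(s,s)|\big)\,ds+\fm(0,t)\le B,
\]
then $\|P_t\|_q\le C(B,q)$ for all $q<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
In \eqref{effr}, the variable $|r_0|+\int_0^t|g|$ has Gaussian tails. If $N<\infty$, then $\kappa\le a\le N$ for kept labels. So $\Lambda_T\le e^{2NT}$, and $\rho_T$ has Gaussian tails by Lemma~\ref{lem:gronwall}. The first claim follows from (A1) and Lemma~\ref{lem:tame}.

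In case (a) of (B2), Lemma~\ref{lem:gronwall} gives $\rho_t\le C(B)e^{2\kappa T}(a+|r_0|+\int_0^t|g|)$. In case (b), for kept labels $f=(|p|^2-y)p$ and $r$ is a positive multiple of $p$. Hence $-\ip rf\le|y|^{3/2}|r|$, and $\rho_t\le C(B)(|y|^{3/2}+|r_0|+\int_0^t|g|)$. In both cases all moments of $\rho_t$ are bounded. The second claim follows from (B1) and Lemma~\ref{lem:tame}.
\end{proof}

\subsection{Integrability of the response}
For the quartic loss, a sample that stays near $r=0$ for a time $s$ amplifies perturbations by about $e^{ys}$. We show that it does so with conditional probability about $e^{-ys}$, and that it rarely returns after leaving. As in Section~2.1 of Hutzenthaler \& Jentzen \cite{HJ}, a Lyapunov estimate is used outside a rare event and a crude growth bound on that event.

\begin{lemma}[A moment of order greater than one]\label{lem:saddle}
Assume (B1) and (B2), let $N\le\infty$, and put $\varepsilon_0=\min\{1,1/(2cT)\}$. If $m,\dot m,\Gamma,M,K$ are bounded by $B$ up to time $t$, then $\|\Lambda_t\|_{1+\varepsilon_0}\le C(B)$.
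\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
Case (a) follows from $\Lambda_t\le e^{2\kappa T}$, so consider case (b). Constants in this proof depend on $B$. We may assume that $y$ is kept and positive, since otherwise $\Lambda_t=1$. Then $\eta y^2\le1$ and $\eta y\le1/2$. We have $r=(1+\eta(|p|^2-y))p$. So $|p|\le2|r|$, and $|r|\le|p|$ whenever $|p|^2\le y$. The eigenvalues of $H$ are $\psi(3|p|^2-y)$ and, if $k\ge2$, $\psi(|p|^2-y)$, where $\psi(b)=b/(1+\eta b)$. Consequently
\begin{equation}\label{curv}
\gamma\le2(y-|p|^2)_+,\qquad \gamma\le y+2,\qquad H\preceq(12|r|^2-y)I .
\end{equation}

\emph{Step 1: the rare event.} Let $S=|\xi|^2+|z|^2+\int_0^t|u|^2$, and choose $B_1=B_1(B)$ with $\E e^{S/B_1}\le\sqrt2$. Let $y_0=y_0(B)$ be large. If $y\le y_0$ or $S>4TB_1y$, then
\[
\Lambda_t^2\le e^{4Ty}\le e^{4Ty_0}+e^{S/B_1}.
\]
It remains to consider the event $\mathcal E$ that $y$ is kept, $y>y_0$ and $S\le4TB_1y$.

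\emph{Step 2: no return on $\mathcal E$.} Write $\dot r=-f+\tilde g$, where $|\tilde g_s|\le C(|u_s|+|z|+\rho_s)$. Since $\ip rf\ge0$ when $|r|^2\ge y$, we have $\rho_s\le|r_0|+\sqrt y+\int_0^s|\tilde g|$. Gronwall's inequality gives $\rho_t\le C\sqrt y$, and hence $\int_0^t|\tilde g|^2\le Cy$. Furthermore $\ell_N(r_0)\le Cy^2$ and $\frac{d}{ds}\ell_N(r_s)\le-\frac12|f_s|^2+\frac12|\tilde g_s|^2$. It follows that
\begin{equation}\label{lyap}
\int_0^t|f|^2\le Cy^2,\qquad \ell_N(r_{s'})-\ell_N(r_s)\le Cy\quad(s\le s'\le t).
\end{equation}
Let $\sigma=t\wedge\inf\{s:|r_s|\ge2y^{1/3}\}$. The function $\ell_N$ is radial. On $|r|\le2y^{1/3}$ its radial derivative $(|p|^2-y)|p|$ is at most $-y|r|/2$. A passage from radius $2y^{1/3}$ to radius $y^{1/3}$ would thus raise $\ell_N$ by at least $\frac34y^{5/3}$, which \eqref{lyap} excludes for large $y_0$. So $|r_s|>y^{1/3}$ on $(\sigma,t]$, and there \eqref{curv} gives $\gamma_s\le2|f_s|y^{-1/3}$. By \eqref{curv} and \eqref{lyap},
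\begin{equation}\label{lamsigma}
\Lambda_t\le\exp\big(y\sigma+Cy^{2/3}\big)\qquad\text{on }\mathcal E .
\end{equation}

\emph{Step 3: the exit time.} Fix $(u,z,y)$ with $y>y_0$ kept, and fix $s<t$. Suppose that two values $\xi,\xi'$ both lead to $\sigma>s$, and let $w$ be the difference of the two solutions. Both stay in the ball of radius $2y^{1/3}$ up to time $s$. By \eqref{curv}, on $[0,s]$,
\[
\frac{d}{dv}|w_v|\ge(y-48y^{2/3}-C)|w_v|-C\int_0^v|w| .
\]
For large $y_0$, the function $V_v=|w_v|-\int_0^v|w|$ therefore satisfies $\dot V\ge(y-49y^{2/3})V$. As $V_0=|\xi-\xi'|$ and $V_s\le4y^{1/3}$, the set of $\xi$ with $\sigma>s$ has diameter at most $4y^{1/3}e^{-(y-49y^{2/3})s}$. The vector $\xi$ is independent of $(u,z,y)$, and one of its coordinates has a bounded density because $Q\ne0$. Hence
\[
\P[\sigma>s\mid u,z,y]\le e^{-ys+Cy^{2/3}},\qquad\text{and so}\qquad \E[e^{y\sigma}\mid u,z,y]\le1+Tye^{Cy^{2/3}} .
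\]
Together with \eqref{lamsigma} this gives
\[
\E\big[\one_{\mathcal E}\Lambda_t^{1+\varepsilon_0}\big]\le\E\exp\big(\varepsilon_0T|y|+C|y|^{2/3}\big).
\]
The right side is finite by (A3).
\end{proof}

\subsection{Uniqueness}
We compare two solutions by coupling their Gaussian fields, as in \cite{CCM}. We proceed over short time intervals, so that the factor $\Lambda$ enters only once.

\begin{prop}[Uniqueness]\label{prop:unique}
Suppose that $N<\infty$, or that (B1) and (B2) hold. Then \eqref{dmft} with loss $\ell_N$ has at most one solution.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Take two solutions, mark the second with a tilde, and write $\Delta$ for differences. By Lemmas~\ref{lem:moments} and~\ref{lem:saddle}, $P=P_T+\tilde P_T$ has all moments and $\Lambda=\Lambda_T+\tilde\Lambda_T\in L^{1+\varepsilon_0}$. Constants below may depend on the two solutions.

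The solutions agree at time $0$. Suppose that they agree up to time $t_1$, and restrict all times to $[0,(t_1+\tau)\wedge T]$. Let $D$ be the sum of the $L^\infty$ norms of $\Delta\dot m$, $\Delta\Gamma$ and $\Delta M$. Consider jointly Gaussian couplings $(u,\tilde u)$ with $u=\tilde u$ on $[0,t_1]$. One is obtained by continuing the two processes conditionally independently. Let $W_*$ be the infimum of $W=\sup_t\|\Delta u_t\|_2$ over these couplings.

Fix such a coupling and use the same $(\xi,z,y)$ in both equations. Then $\Delta r$ and $\Delta\Psi(\cdot,s)$ vanish up to time $t_1$, and
\begin{align*}
(\partial_t+\cA)\Delta r&=-\Delta f+\sqrt\delta\,\Delta u+(\Delta\dot m+\cA\Delta m)z-(\Delta\cA)\tilde h,\\
(\partial_t+\cA+H)\Delta\Psi&=-(\Delta\cA+\Delta H)\tilde\Psi .
\end{align*}
Lemma~\ref{lem:gronwall} and \eqref{psibound} yield
\[
\sup|\Delta r|\le Ce^{2\kappa\tau}\Big(\tau DP+\int|\Delta u|\Big),\qquad \sup|\Delta\Psi|\le C\tau e^{2\kappa\tau}\big(D+\sup|\Delta H|\big)\Lambda .
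\]
Also $|\Delta f|+|\Delta H|\le2P|\Delta r|$ and $|\Delta m|\le\tau D$. Since $\Delta u$ is Gaussian, $\|\int|\Delta u|\|_q\le C_q\tau W$ for every $q$.

Insert these bounds in \eqref{dmft}. Every term contains at most one factor $\Lambda$. By (A3), $e^{4\kappa\tau}$ has any prescribed moment once $\tau$ is small. H\"older's inequality therefore gives
\[
D+\sup_t\|\Delta f_t\|_2\le C\tau(D+W),
\]
with $C$ independent of $t_1$, of small $\tau$, and of the coupling. The centered Gaussian process whose covariance is the second moment kernel of $(f,\tilde f)$ is again one of our couplings. Thus $W_*\le\sup_t\|\Delta f_t\|_2$, and $D+W_*\le C\tau(D+W_*)$. For $C\tau<1$ we obtain $D=W_*=0$, which also gives $K=\tilde K$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{Convergence properties of gradient flows}\label{sec:conv}

We first identify the limit of each tamed flow. We then bound its kernels independently of $N$ and remove the taming.

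\subsection{Convergence for tamed losses}
The next result is essentially the Lipschitz theory of \cite{CCM}. We give a proof because $\ell_N$ is discontinuous in the label and may have an unbounded third derivative. The proof is a leave-one-out, or cavity, argument; compare \cite{ABUZ,DGPZ,EK}.

\begin{prop}[Mean-field limit for tamed losses]\label{prop:tamed}
Let $N<\infty$. Then \eqref{dmft} with loss $\ell_N$ has a unique solution, and $\cO_d^N$ converges in probability to the associated triple $\cO^N$. Moreover
\begin{equation}\label{trace}
\frac{d}{dt}\tr G(t,t)=-2\lambda_t\tr G(t,t)-2\delta\,\E\ip{r_t}{f_t}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:tamed}]
We drop the index $N$ and let constants depend on it. Define $E_i\colon\R^k\to\R^{d\times k}$ by $E_ib=x_ib^\top$, so that $r_i=E_i^*\theta$. Let $H_i=\nabla^2\ell_N(r_i,y_i)$, and let $J(t,s)$ be the propagator of $-\lambda-\sum_jE_jH_jE_j^*$. Put
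\[
R_d=\tfrac1d\operatorname{Tr}_dJ,\qquad \Psi_i=E_i^*JE_i,
\]
where $\operatorname{Tr}_d$ is the partial trace over $\R^d$. Superscripts $(i)$ and $(ij)$ indicate that these samples have been removed. Let $w_i=E_i^*\theta^{(i)}$.

We work on $\{\|X\|\le C\}$. There all these flows satisfy $|\theta|+|\dot\theta|\le C\sqrt d$, and all propagators are bounded and Lipschitz in $(t,s)$. Write $A\prec B$ if, for each $\varepsilon>0$, with probability tending to one $A\le n^\varepsilon B$ for all indices and times.

\emph{Step 1: removing one sample.} Condition on the samples other than $i$. Gaussian tail bounds for linear and quadratic forms in $x_i$, with a union bound over the indices and a time grid of mesh $n^{-2}$, give
\[
|E_j^*J^{(i)}E_i|\prec n^{-1/2}\quad(j\ne i),\qquad |E_i^*J^{(i)}E_i-R_d^{(i)}|\prec n^{-1/2}.
\]
They also show that all $w_i$ and $E_i^*\theta^{(ij)}$ are $O(\sqrt{\log n})$ with probability tending to one. By Gronwall's inequality,
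\begin{equation}\label{loo}
\sup_t|\theta-\theta^{(i)}|\le C\big(1+\sup_t|w_i|\big),
\end{equation}
and similarly $|\theta^{(i)}-\theta^{(ij)}|=O(\sqrt{\log n})$. One more Gaussian bound gives $|w_i-E_i^*\theta^{(ij)}|\prec n^{-1/2}$. All $r_j$ and $r_j^{(i)}$ lie in a ball of radius $O(\sqrt{\log n})$, on which $\nabla^3\ell_N$ is bounded by $n^{o(1)}$.

Let $\vartheta_t=-\int_0^tJ^{(i)}(t,s)E_if_i(s)\,ds$. Then $|E_j^*\vartheta|\prec n^{-1/2}$ for $j\ne i$. The path $\theta$ solves the equation of $\theta^{(i)}$ with the added forcing $-E_if_i(t)$. The path $\theta^{(i)}+\vartheta$ solves the same equation up to a Taylor remainder $\sum_{j\ne i}E_jb_j$ with $|b_j|\prec n^{-1}$. Hence $|\theta-\theta^{(i)}-\vartheta|\prec n^{-1/2}$.

It follows that $|H_j-H_j^{(i)}|\prec n^{-1/2}$ for $j\ne i$. By Duhamel's formula,
\[
\Big\|J(t,s)-J^{(i)}(t,s)+\int_s^tJ^{(i)}(t,v)E_iH_i(v)E_i^*J(v,s)\,dv\Big\|\prec n^{-1/2}.
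\]
The integrand has rank at most $k$, so $|R_d-R_d^{(i)}|\prec n^{-1/2}$. We have shown that, up to errors $\prec n^{-1/2}$,
\begin{equation}\label{cavity}
\begin{aligned}
r_i(t)&=w_i(t)-\int_0^tR_d(t,s)f_i(s)\,ds,\\
\Psi_i(t,s)&=R_d(t,s)-\int_s^tR_d(t,v)H_i(v)\Psi_i(v,s)\,dv .
\end{aligned}
\end{equation}

\emph{Step 2: limit points.} Let $\theta'$ be a deterministic path with $|\theta'|+|\dot\theta'|\le C\sqrt d$ and overlaps $(m,G)$. The law of $(E_1^*\theta',z_1,y_1)$ is the law $\pi_{m,G}$ of $(mz+w^\perp,z,y)$, where $w^\perp$ is an independent centered Gaussian process with covariance $G^\perp(t,s)=G(t,s)-m_tm_s^\top$. Since $\E\int|\dot w^\perp|^2\le C$, these laws are tight. So $\pi_{m,G}$ is continuous on the compact closure of the set of such overlaps.

Let $\phi$ be bounded and Lipschitz, and put $\phi_i=\phi(w_i,z_i,y_i)-\pi_{m_d,G_d}(\phi)$. By Step~1, in $\E[\phi_1\phi_2]$ we may replace $\theta$, $\theta^{(1)}$ and $\theta^{(2)}$ by $\theta^{(12)}$, and the event $\{\|X\|\le C\}$ by $\{\|X^{(12)}\|\le C\}$, at a cost $o(1)$. Given the remaining samples, the two factors are then independent and centered. By exchangeability, $\frac1n\sum_i\phi_i\to0$ in probability.

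The triples $(m_d,G_d,R_d)$ are tight. Let $(m,G,R)$ be a limit in law along a subsequence. Jointly with them, the empirical law of $(w_i,z_i,y_i)$ converges to $\pi_{m,G}$. The solution of the Volterra equations \eqref{cavity} is uniformly stable under additive errors, and it is continuous in $(R_d,w_i,y_i)$ off the null set $\{a(y)=N\}$. So the empirical law of $(r_i,\Psi_i,z_i,y_i)$ converges to the law of $(r,\Psi,z,y)$, where
\begin{equation}\label{volterra}
r=mz+w^\perp-Rf,\qquad \Psi=R-RH\Psi .
\end{equation}
Here kernels act as Volterra operators and $H$ acts by multiplication. We now fix a realization of $(m,G,R)$, and $\E$ refers to $\pi_{m,G}$.

The flow satisfies exactly
\begin{gather*}
\dot m_d=-\lambda m_d-\frac1d\sum_if_iz_i^\top,\qquad \partial_tG_d(t,s)=-\lambda_tG_d(t,s)-\frac1d\sum_if_i(t)r_i(s)^\top,\\
\partial_tR_d(t,s)=-\lambda_tR_d(t,s)-\frac1d\sum_iH_i(t)\Psi_i(t,s).
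\end{gather*}
The matrices $H_i,\Psi_i$ are bounded, and $\sup_t|r_i|$ has a bounded fourth moment by \eqref{loo}. The integrated identities therefore pass to the limit, with $\frac1d\sum_i$ replaced by $\delta\E$. This proves the equation for $m$ in \eqref{dmft}. The identity for $\frac{d}{dt}|\theta_t|^2$ gives \eqref{trace} in the same way.

\emph{Step 3: identification.} Define $\Gamma,M,K$ by \eqref{dmft}. They are continuous by dominated convergence. By \eqref{volterra}, $\Psi=R-\Psi HR$ and $(1+RH)^{-1}=1-\Psi H$. Therefore $\E[H\Psi]=(\Gamma-M)R$, and the limit equation for $R$ reads $(\partial_t+\cA)R(\cdot,s)=0$. So $R$ is the fundamental solution used in \eqref{gram}, and $\Psi$ solves \eqref{resp}.

The derivative of $f$ with respect to $w^\perp$ is the bounded operator $H(1-\Psi H)$, whose mean is $\Gamma-M$. Gaussian integration by parts gives $\E[f_t(w_s^\perp)^\top]=((\Gamma-M)G^\perp(\cdot,s))_t$. The limit equations for $G$ and $m$ now yield
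\[
\big((\partial_t+\cA)G^\perp(\cdot,s)\big)_t=\delta\int_0^sK(t,v)R(s,v)^\top dv .
\]
For $s=0$ this gives $G^\perp(t,0)=R(t,0)Q$, so $G^\perp(0,s)=QR(s,0)^\top$. Solving for general $s$ gives \eqref{gram}. Thus $w^\perp$ has the law of $R(\cdot,0)\xi+\sqrt\delta Ru$, and the first equation in \eqref{volterra} becomes \eqref{eff}.

Every limit point therefore solves \eqref{dmft} almost surely. By Proposition~\ref{prop:unique}, the limit is deterministic and does not depend on the subsequence.
\end{proof}

\subsection{Existence of a deterministic limit}

\begin{theorem}[Deterministic limit]\label{thm:limit}
Assume (A1)--(A3). Then $\lim_{N\to\infty}\cO^N$ exists, and $\cO_d$ converges to it in probability.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Propositions~\ref{prop:approx} and~\ref{prop:tamed},
\[
\lim_{N\to\infty}\limsup_{d\to\infty}\P\big[\operatorname{dist}(\cO_d,\cO^N)>\varepsilon\big]=0\qquad\text{for every }\varepsilon>0 .
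\]
The deterministic family $\cO^N$ is therefore Cauchy, and both claims follow.
\end{proof}

\subsection{Bounds on the memory kernel}

\begin{prop}[Bounds independent of the taming]\label{prop:kernel}
Assume (B1) and (B2). For the solutions in Proposition~\ref{prop:tamed}, the functions $m,\dot m,\Gamma,M,K$ are bounded uniformly in $N$. So are $\|\Lambda_T\|_{1+\varepsilon_0}$ and every moment of $P_T$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Lemma~\ref{lem:apriori}, Proposition~\ref{prop:tamed} and Fatou's lemma give
\[
\sup_t\big(|m_t|+\E\ell_N(r_t,y)\big)+\int_0^T\E|f_t|^2dt\le C .
\]
Fix $q\in(2,1/\beta)$ and put $\chi_t=\|H_t\|_q$. By (B1), Lemma~\ref{lem:tame} and H\"older's inequality, $\chi_t\le C(1+\E|f_t|^2)^\beta$. Hence
\begin{equation}\label{apriori}
\sup_t|m_t|+\int_0^T\big(\chi_t^2+|\dot m_t|+|\Gamma_t|+|K(t,t)|\big)\,dt\le C .
\end{equation}
Let $\tau>0$ be small. It will depend only on $q$, $\varepsilon_0$, $c$ and the constants of Step~1, so it is the same at every stage of the induction below.

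\emph{Step 1: short lags.} Let $0\le t-s\le\tau$. By \eqref{psibound}, (A3) and H\"older's inequality, $|M(t,s)|\le C\chi_t\chi_se^{\delta\fm(s,t)}$. Integration and \eqref{apriori} give $\fm(s,t)\le C\tau e^{\delta\fm(s,t)}$. The function $\fm(s,\cdot)$ is continuous and starts at $0$. If $C\tau e^\delta<1$, it follows that
\begin{equation}\label{short}
\fm(s,t)\le1\quad\text{and}\quad|\Psi(t,s)|\le Ce^{2\kappa\tau}\qquad(0\le t-s\le\tau).
\end{equation}

\emph{Step 2: a linear inequality for the next block.} Suppose that $M$ is bounded up to time $t_1$, uniformly in $N$. This holds for $t_1=0$. Let $t_2=(t_1+\tau)\wedge T$, and let constants depend on the assumed bound. By \eqref{apriori} and Lemma~\ref{lem:moments}, all moments of $P_{t_1}$ are bounded. So $\dot m,\Gamma,K$ are bounded up to time $t_1$, and Lemma~\ref{lem:saddle} applies.

Put $Z=C\Lambda_{t_1}P_{t_1}$, so that $|\Psi(v,s)||H_s|\le Z$ for $s\le v\le t_1$. In case (a) of (B2), $Z$ is bounded in $L^2$. In case (b) it is bounded in $L^{1+\varepsilon_0/2}$. In either case let $q_1\ge2$ be the conjugate exponent.

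For $s\le t_1\le t$, variation of constants in \eqref{resp} gives
\begin{equation}\label{voc}
\Psi(t,s)=\Psi(t,t_1)\Psi(t_1,s)+\delta\int_{t_1}^t\Psi(t,v)\int_s^{t_1}M(v,v')\Psi(v',s)\,dv'dv .
\end{equation}
On $[t_1,t_2]$, the function $\varrho(t)=\sup_{s\le t_1}|M(t,s)|$ therefore satisfies
\begin{equation}\label{linear}
\varrho(t)\le F(t,t_1)+\delta T\int_{t_1}^tF(t,v)\varrho(v)\,dv,\qquad F(t,v)=\E\big[|H_t||\Psi(t,v)|Z\big].
\end{equation}

\emph{Step 3: the kernel $F$ is small in a weighted norm.} For $\zeta\ge0$ and $v\in[t_1,t_2]$ let
\[
Y_\zeta(v)=\int_v^{t_2}e^{-\zeta(t-v)}|H_t||\Psi(t,v)|\,dt .
\]
We claim that $\|Y_\zeta(v)\|_{q_1}\to0$ as $\zeta\to\infty$, uniformly in $v$ and $N$. By \eqref{apriori} and \eqref{short},
\[
\|Y_\zeta(v)\|_2\le C\int_v^{t_2}e^{-\zeta(t-v)}\chi_t\,dt\le C\zeta^{-1/2}.
\]
This proves the claim in case (a).

In case (b) we use that large positive curvature damps the response. The function $\psi$ in the proof of Lemma~\ref{lem:saddle} is increasing, is subadditive on $[0,\infty)$, and satisfies $\psi(b)\le b$. Since $3|p|^2-y=3(|p|^2-y)+2y$, it follows that
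\[
|H_t|\le3(\underline H_t)_++2|y| .
\]
Each column $w$ of $\Psi(\cdot,v)$ satisfies
\[
\frac{d}{dt}|w_t|+(\underline H_t)_+|w_t|\le\Big(2\kappa+|\lambda_t|+\delta|\Gamma_t|+\delta\int_v^t|M(t,v')|\,dv'\Big)\sup_{[v,t_2]}|w| .
\]
Integrating and using \eqref{apriori} and \eqref{short}, we obtain $Y_\zeta(v)\le Y_0(v)\le C\kappa e^{2\kappa\tau}$. For small $\tau$ this is bounded in $L^{2q_1}$. Interpolation with the $L^2$ estimate proves the claim.

\emph{Step 4: closing the induction.} Choose $\zeta$, independently of $N$, with $\sup_v\E[Y_\zeta(v)Z]\le1/(2\delta T)$. Multiply \eqref{linear} by $e^{-\zeta(t-t_1)}$ and integrate over $[t_1,t_2]$. The last term is absorbed by the left side, so $\int_{t_1}^{t_2}\varrho\le C$. With \eqref{short} this gives $\fm(0,t_2)\le C$. By Lemma~\ref{lem:moments}, all moments of $P_{t_2}$ are bounded. By \eqref{psibound} and H\"older's inequality,
\[
|M(t,s)|\le C\,\E\big[P_{t_2}^2\Lambda_{t_1}e^{2\kappa\tau}\big]\le C\qquad(s\le t\le t_2).
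\]
After $\lceil T/\tau\rceil$ steps, $M$ is bounded up to time $T$. The remaining bounds follow as at the start of Step~2.
\end{proof}

\subsection{Convergence to the mean-field equations}

\begin{theorem}[Mean-field limit]\label{thm:main}
Assume (A1)--(A3), (B1) and (B2). For all $\delta,T\in(0,\infty)$ and $\lambda\in L^\infty(0,T)$, exactly one kernel system solves \eqref{dmft}. It satisfies \eqref{trace}, and $\cO_d\to(m,G,\operatorname{Law}(r,z,y))$ in probability.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is Proposition~\ref{prop:unique}. For existence consider the tamed solutions. By Proposition~\ref{prop:kernel} and \eqref{eff}, the processes $r$, $f$ and $H$ are Lipschitz in time in every $L^q$, uniformly in $N$. By \eqref{resp}, \eqref{psibound} and \eqref{voc}, $\Psi$ is Lipschitz in each variable with constant $CP_T\Lambda_T$. So the tamed kernel systems are uniformly Lipschitz. Along a sequence $N\to\infty$ they converge uniformly to a kernel system.

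Along this sequence the Gaussian processes $\int_0^\cdot u^N$ converge in law in $C([0,T];\R^k)$. By Skorokhod's theorem we may assume that they converge almost surely, and are independent of a fixed $(\xi,z,y)$. For each $y$, Lemma~\ref{lem:tame} gives $\ell_N(\cdot,y)\to\ell(\cdot,y)$ in $C^2_{\rm loc}$. Continuous dependence in \eqref{eff} and \eqref{resp} shows that $r^N\to r$ and $\Psi^N\to\Psi$ uniformly, almost surely, where $r$ and $\Psi$ belong to the limit system and the loss $\ell$. Likewise $G^N\to G$.

By Proposition~\ref{prop:kernel}, the variables under the expectations in \eqref{dmft} and \eqref{trace} are bounded in $L^{1+\varepsilon_0/2}$. These equations therefore pass to the limit, and $\cO^N\to\cO$ along the sequence. Theorem~\ref{thm:limit} gives $\cO_d\to\cO$.
\end{proof}

\section{Examples}\label{sec:examples}

In each example $c$ is taken sufficiently large.

\subsection{Phase retrieval and quadratic networks}
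Let $\ell$ be given by \eqref{quartic}, and let $|y|$ have an exponential moment. For instance, $y$ may be $|z|^2$ plus sub-exponential noise. We have $\nabla^2\ell\succeq-|y|I$ and
\[
\nabla\ell=(|r|^2-y)_+\,r-(y-|r|^2)_+\,r .
\]
The first term is monotone and the second is bounded by $|y|^{3/2}$, so (A2) holds. Also $|\nabla\ell|\ge|r|^3/2$ for $|r|^2\ge2|y|$, so (B1) holds with $\beta=1/3$. Theorem~\ref{thm:limit} thus applies for every $Q$, and Theorem~\ref{thm:main} applies for $Q\ne0$.

Some condition on the initial value is needed for the memory kernel to be finite. Take $k=k_*=1$, $y=z^2$, $\lambda=0$ and $\theta_0=0$. Then $r\equiv0$ and $H=-y$. Equations \eqref{resp} and \eqref{dmft} would force $M(t,0)\ge\E[y^2e^{ty}]$, which is infinite for $t\ge1/2$.

We turn to the flow on the sphere. Let $|\theta_0|^2=d$, and replace $\lambda$ in \eqref{flow} by the Lagrange multiplier $\lambda^d_t=-\frac1d\sum_i\ip{r_i(t)}{f_i(t)}$.

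\begin{cor}[The spherical flow]\label{cor:sphere}
Let $\ell$ and $y$ be as above, and let $Q\ne0$. There is exactly one pair of a function $\lambda\in L^\infty(0,T)$ and a kernel system that solves \eqref{dmft} together with
\begin{equation}\label{multiplier}
\lambda_t=-\delta\,\E\ip{r_t}{f_t}.
\end{equation}
The observables of the spherical flow converge in probability to the associated triple $\cO$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
The empirical risk decreases along the spherical flow, and $|\ip{r}{\nabla\ell}|\le C(\ell+y^2)$. So $\|\lambda^d\|_\infty\le B$ on $\Omega_d$ for some constant $B$. The set $\mathcal B=\{\lambda:\|\lambda\|_\infty\le B\}$ is compact for the norm $\|\lambda\|_*=\sup_t|\int_0^t\lambda|$.

Let $\theta,\tilde\theta$ be the flows \eqref{flow} for $\lambda,\tilde\lambda\in\mathcal B$, and let $D=|\theta-\tilde\theta|^2/d$. On $\Omega_d$, \eqref{loglip} gives
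\begin{equation}\label{twolambda}
\dot D\le C\omega(D)-(\lambda-\tilde\lambda)\,\frac{|\theta|^2-|\tilde\theta|^2}{d}.
\end{equation}
By Lemma~\ref{lem:apriori}, the last fraction has total variation at most $C$. Integration by parts gives \eqref{osgood} with $\varepsilon=C\|\lambda-\tilde\lambda\|_*$. By \eqref{obs}, the maps $\lambda\mapsto\cO_d(\lambda)$ are equicontinuous on $\Omega_d$. Hence the convergence in Theorem~\ref{thm:main} is uniform over $\mathcal B$, and its limit is continuous in $\lambda$.

The spherical flow has observables $\cO_d(\lambda^d)$. Every limit point of the law of $\lambda^d$ is therefore supported on those $\lambda\in\mathcal B$ for which $\tr G(t,t)\equiv1$. By \eqref{trace}, this condition is equivalent to \eqref{multiplier}. This proves existence.

Now let $\lambda$ and $\tilde\lambda$ both satisfy \eqref{multiplier}, and enlarge $B$ so that both lie in $\mathcal B$. The last term of \eqref{twolambda} tends to $0$ in probability, uniformly in time. By \eqref{osgood} and \eqref{obs} the two limits $\cO$ coincide, and \eqref{multiplier} gives $\lambda=\tilde\lambda$. So $\lambda^d\to\lambda$ in probability, and $\cO_d(\lambda^d)\to\cO(\lambda)$.
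\end{proof}

For $k=k_*=1$, $y=z^2$ and $|m_0|<1$ we have $Q=1-m_0^2>0$. Corollary~\ref{cor:sphere} then proves the full-batch, zero-temperature equations in Section~4 of \cite{MUZ}. In their notation, $\alpha$, $\hat\nu$, $\delta\nu$, $M_R$ and $M_C$ are our $\delta$, $\lambda$, $\delta\Gamma$, $\delta M$ and $\delta K$.

\subsection{Two-layer networks with unbounded labels}
Let $\ell=\frac12(\sum_{j\le k}b_j\varphi(r_j)-y)^2$ with fixed weights $b_j$, where $\varphi\in C^3$ and its first three derivatives are bounded. An example is $\varphi=\tanh$. The first three derivatives of $\ell$ are bounded by $\kappa(y)=C(1+|y|)$. Theorem~\ref{thm:main} applies whenever $|y|$ has all exponential moments, for instance for a Lipschitz teacher with Gaussian label noise.

\subsection{Polynomial activations}
Let $k=1$ and $\ell=\frac12(\varphi(r)-y)^2$, where $\varphi$ is a polynomial of degree $j\ge2$. Then $\ell''\ge0$ for $|r|\ge C(1+|y|)^{1/j}$, and $\ell''\ge-C(1+|y|)^{2-2/j}$ everywhere. This gives (A2) with $\kappa(y)=C(1+|y|)^{2-2/j}$. Condition (B1) holds with $\beta=(j-1)/(2j-1)$. Theorem~\ref{thm:main} therefore applies for every degree when the labels are sub-Gaussian. Labels $y=\varphi(z)$ with $j\ge3$ violate (A3) and are not covered.

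\subsection{Poisson regression}
Let $k=k_*=1$, let $y$ be Poisson with mean $e^z$, and let $\ell=e^r-yr+y\log(1+y)$. This loss is nonnegative and convex, so (A1)--(A3) hold with $\kappa=1$. Theorem~\ref{thm:limit} gives a deterministic limit. Condition (B1) fails, so here we identify the limit only as $\lim_{N\to\infty}\cO^N$.

\begin{thebibliography}{99}
\bibitem{ABUZ} E.~Agoritsas, G.~Biroli, P.~Urbani, and F.~Zamponi, \emph{Out-of-equilibrium dynamical mean-field equations for the perceptron model}, J. Phys. A \textbf{51} (2018), 085002.
\bibitem{BCC} F.~Bolley, J.~A. Ca\~nizo, and J.~A. Carrillo, \emph{Stochastic mean-field limit: non-Lipschitz forces and swarming}, Math. Models Methods Appl. Sci. \textbf{21} (2011), 2179--2210.
\bibitem{Bre} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CCM} M.~Celentano, C.~Cheng, and A.~Montanari, \emph{The high-dimensional asymptotics of first order methods with random data}, arXiv:2112.07572.
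\bibitem{CS} Yuchen Chen and Y.~Shen, \emph{Learning single index model with gradient descent: spectral initialization and precise asymptotics}, arXiv:2509.23527.
\bibitem{CCFM} Yuxin Chen, Y.~Chi, J.~Fan, and C.~Ma, \emph{Gradient descent with random initialization: fast global convergence for nonconvex phase retrieval}, Math. Program. \textbf{176} (2019), 5--37.
\bibitem{DGPZ} Y.~Dandi, D.~Gamarnik, F.~Pernice, and L.~Zdeborov\'a, \emph{Rigorous asymptotics for first-order algorithms through the dynamical cavity method}, arXiv:2603.14573.
\bibitem{DS} K.~R. Davidson and S.~J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the Geometry of Banach Spaces, Vol.~I, North-Holland, 2001, 317--366.
\bibitem{EK} N.~El Karoui, D.~Bean, P.~J. Bickel, C.~Lim, and B.~Yu, \emph{On robust regression with high-dimensional predictors}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 14557--14562.
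\bibitem{Ger} C.~Gerbelot, E.~Troiani, F.~Mignacco, F.~Krzakala, and L.~Zdeborov\'a, \emph{Rigorous dynamical mean field theory for stochastic gradient descent methods}, arXiv:2210.06591.
\bibitem{Han} Q.~Han, \emph{Long-time dynamics and universality of nonconvex gradient descent}, arXiv:2509.11426.
\bibitem{HJ} M.~Hutzenthaler and A.~Jentzen, \emph{Numerical approximations of stochastic differential equations with non-globally Lipschitz continuous coefficients}, Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1112.
\bibitem{HJK} M.~Hutzenthaler, A.~Jentzen, and P.~E. Kloeden, \emph{Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients}, Proc. R. Soc. A \textbf{467} (2011), 1563--1576.
\bibitem{Kas} B.~S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 334--351.
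\bibitem{MUZ} F.~Mignacco, P.~Urbani, and L.~Zdeborov\'a, \emph{Stochasticity helps to navigate rough landscapes: comparing gradient-descent-based algorithms in the phase retrieval problem}, Mach. Learn.: Sci. Technol. \textbf{2} (2021), 035029; arXiv:2103.04902.
\bibitem{NI} S.~Nishiyama and M.~Imaizumi, \emph{High-dimensional limit of stochastic gradient flow via dynamical mean-field theory}, arXiv:2602.06320.
\bibitem{SM} S.~Sarao Mannelli, G.~Biroli, C.~Cammarota, F.~Krzakala, P.~Urbani, and L.~Zdeborov\'a, \emph{Complex dynamics in simple neural networks: understanding gradient flow in phase retrieval}, Adv. Neural Inf. Process. Syst. \textbf{33} (2020); arXiv:2006.06997.
\bibitem{Yud} V.~I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.
\end{thebibliography}
\end{document}
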